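\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remm}[subsection]{Remark}

\newcommand{\Ko}{K^\circ}
\newcommand{\Koo}{K^{\circ\circ}}
\newcommand{\Lo}{L^\circ}
\newcommand{\Loo}{L^{\circ\circ}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lsep}{\mathcal L_{sep}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}
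\renewcommand{\phi}{\varphi}

\begin{document}

\title{Separated analytic structures and arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantifier elimination for henselian fields with analytic structure reduces definable sets to the leading term sorts, and leaves open how complicated those sorts become. We prove a dichotomy for the separated power series of Lipshitz and Robinson on a complete, densely valued field $K$ of residue characteristic $p$ with a countable dense subset. If $K$ has no finite extension of degree divisible by $p$, these series add nothing to the value group or the residue field. In every other case, in characteristic zero too, they interpret arithmetic and define every bounded subset of the value group. On the completion of $\bQ_p(\mu_{p^\infty})$ one explicit series in $\bZ[[x,y]]$ already interprets arithmetic, whereas all strictly convergent series together add nothing to the leading term sorts. We also show that the Ax--Kochen--Ershov principle for tame fields fails with separated analytic structure, and that an expansion of the rigid subanalytic structure on $\bC_p$ interprets arithmetic as soon as the number of connected components is definable in families.
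\end{abstract}

\subjclass[2020]{Primary 03C60, 32P05; Secondary 03C10, 12J25, 12L05, 32B20}

\keywords{Analytic structure, separated power series, strictly convergent power series, subanalytic sets, Artin--Schreier equations, perfectoid fields, undecidability}

\maketitle

\section{Introduction}

This paper asks over which complete valued fields the power series of rigid subanalytic geometry give a tame first order structure. We find that the separated series define arithmetic over a large class of fields, including the usual perfectoid fields, and we identify this class exactly among the densely valued fields with a countable dense subset. In characteristic zero the strictly convergent series behave quite differently.

Some notation is needed to be more precise. Let $K$ be a complete, rank one valued field with residue characteristic $p>0$. We write $v$ for the additive valuation, $\Gamma\subset\bR$ for the value group, $\Ko$ for the valuation ring, $\Koo$ for its maximal ideal and $\widetilde K$ for the residue field. We call $K$ \emph{densely valued} if $\Gamma$ is dense in $\bR$, and \emph{of countable type} if it has a countable dense subset. Closed subfields of $\bC_p$ are of countable type.

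Following Cluckers and Lipshitz \cite{CL2}, let $\cL_K$ be the language of valued fields with symbols for the strictly convergent power series over $\Ko$. Let $\Lsep$ be the larger language of \cite{Li}, \cite{LR1}, with symbols for the separated power series $f(\xi,\rho)\in S_{m,n}(K)^\circ$. The variables $\xi_i$ range over $\Ko$ and the $\rho_j$ over $\Koo$. The leading term sorts are $RV_N=K/(1+N\Koo)$, with projections $rv_N$, and $RV=RV_1$. Definable means definable with parameters.

The subject starts with the quantifier elimination of Denef and van den Dries for $\bQ_p$ \cite{DD}. For algebraically closed $K$, Lipshitz \cite{Li} eliminated quantifiers in $\Lsep$, and the resulting structure is $C$-minimal \cite{LR2}. Cluckers and Lipshitz \cite{CL1} eliminated the valued field quantifiers for all henselian fields of characteristic zero with separated analytic structure. In \cite{CL2} they did the same for $\cL_K$, by enlarging the strictly convergent series to a small separated system $\cA^H$. These structures in characteristic zero are among the basic examples of Hensel minimality \cite{CHR}. However, the general theorems are relative to the sorts $RV_N$ with whatever structure the power series induce on them. For an infinitely ramified field they do not say whether the value group or the residue field gains definable sets. In positive characteristic, tame geometry over henselian fields is largely open, see \cite[\S 2]{Cl}.

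Our main result, Theorem \ref{main}, treats all densely valued $K$ of countable type, in both characteristics. If no finite extension of $K$ has degree divisible by $p$, then $\Lsep$ adds no definable sets to $RV$. If some finite extension has degree divisible by $p$, then $K$ interprets $(\bN,+,\cdot)$, and \emph{every} bounded subset of $\Gamma^r$ is $\Lsep$-definable. In characteristic $p$, every countable subset and every closed subset of $K^r$ is then definable as well. The first alternative is a routine consequence of known results. The second is the substance of the paper.

For example, on the completion of $\bQ_p(\mu_{p^\infty})$ or of $\bQ_p^{ab}$, the single function
\begin{equation}\label{theseries}
g(x,y)=\sum_{j+n\text{ is a square}} x^{p^j}y^n \qquad (x,y\in\Koo),
\end{equation}
where $j,n\geq 0$, is enough to interpret arithmetic (Corollary \ref{one}). By contrast, $\cL_K$ adds nothing to the sorts $RV_N$ in characteristic zero (Proposition \ref{strict}). So the choice of the small system $\cA^H$ in \cite{CL2}, rather than all separated series, makes an essential difference.

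The method has two further consequences. First, a closed subfield of $\bC_p$ which is tame in the sense of valuation theory can be an elementary substructure of its maximal immediate extension for $\cL_K$, and yet not be elementarily equivalent to it once one separated series is added (Theorem \ref{AKE}). Second, Hrushovski and Loeser \cite{HL} showed that the topology of Berkovich spaces varies definably in semi-algebraic families. Theorem \ref{components} shows that for rigid subanalytic families over $\bC_p$ no such theorem can hold in any $C$-minimal, or even NIP, expansion of the language.

The idea is easiest to describe for a perfect field of characteristic $p$. Modulo elements $w^p-w$, the series $z\sum_j\alpha_jx^{p^j}$, with $\alpha_j\in\{0,1\}$, is formally equivalent to $(\sum_j\alpha_jz^{1/p^j})\,x$. When $v(z)<0$ the inner sum diverges. Its partial sums give a nested sequence of balls, and it turns out to be a first order condition on $z$ that these balls have a common point. For suitable $\alpha$ they never do. Shifting $\alpha$ by $n$ places has the same effect on the tail of the sum as raising $z$ to the power $p^n$. One series in two variables can contain all the shifts, and in this way one formula sees all iterates of Frobenius.

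Several ingredients have predecessors. The sums $\sum\alpha_jz^{1/p^j}$ are the adjoints of additive power series, studied in the convergent case by Poonen \cite{Po}. The periodicity in Proposition \ref{free} is of the kind found in Kedlaya's description of algebraic generalized power series \cite{Ke}. Cherlin \cite{Ch} and Pheidas \cite{Ph} used Artin--Schreier equations to prove undecidability of power series rings with a cross-section, and Kartas \cite{Ka} carried this over to highly ramified $p$-adic fields with a cross-section. Here no cross-section or other predicate is added.

\begin{remm}[A note on what is left open]
We do not determine whether $\cL_K$ gives a tame structure on a perfect field of characteristic $p$ with an Artin--Schreier extension. Nor do we decide whether $\Lsep$ is tame on a spherically complete field such as $\bF_p((t^{\bQ}))$, where nested balls always meet. Our results say nothing about the decidability of the underlying valued fields; for the model theory of perfectoid fields without analytic structure see \cite{JK}.
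\end{remm}

Section \ref{AS} contains the valuation theory. The main theorem is stated in Section \ref{def}, where its second alternative is proved. The two consequences are in Section \ref{Cex}, and the first alternative is proved in the appendix.

\section{Artin--Schreier equations on the open disc}\label{AS}

In this section $L$ is a complete, densely valued field of residue characteristic $p$. Put $\wp(w)=w^p-w$ and $e=v(p)$, so that $e=\infty$ in characteristic $p$. The two characteristics are treated together by working with elements of valuation greater than $-e$.

\subsection{The equation $w^p-w=a$}

\begin{lem}\label{group}
The set $H=\{a\in\wp(L): v(a)>-e\}$ is an additive group, and $\wp(\Loo)=\Loo\subset H$.
\end{lem}

\begin{proof}
We have $H=\wp(D)$ with $D=\{w: pv(w)>-e\}$. For $w,w'\in D$,
\begin{equation}\label{cross}
\wp(w+w')-\wp(w)-\wp(w')=\sum_{0<i<p}\binom pi w^{p-i}w'^{\,i}
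\end{equation}
lies in $\Loo$. For $w\in D$ and $b\in\Loo$, the polynomial $\wp(w+X)-\wp(w)-b$ lies in $\Lo[X]$ and reduces to $X^p-X$. By Hensel's lemma it has a zero in $\Loo$. Hence $\wp(\Loo)=\Loo$ and $H+\Loo=H$. Moreover $H/\Loo$ is the image of the homomorphism $D\to L/\Loo$ induced by $\wp$.
\end{proof}

\begin{defn}[Obstructed]
We call $L$ \emph{obstructed} if for every $\epsilon>0$ there is $a\in L\setminus\wp(L)$ with $v(a)>-\epsilon$.
\end{defn}

\begin{lem}\label{obstructed}
The field $L$ is obstructed in each of the following cases.
\begin{itemize}
\item[(a)] $L$ has characteristic $p$, and is imperfect or has a cyclic extension of degree $p$.
\item[(b)] $L$ has characteristic zero, contains $\mu_p$, and has a cyclic extension of degree $p$.
\end{itemize}
Consequently, a complete, densely valued field with a finite extension of degree divisible by $p$ has an obstructed finite extension.
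\end{lem}

\begin{proof}
Suppose that $\wp(L)$ contains all $a$ with $v(a)>-\epsilon$, where $0<\epsilon<e$. If $-\epsilon<v(a)<-\epsilon/2$ and $a=\wp(w)$, then $a=w^p(1-w^{1-p})$ with $v(w^{1-p})>\epsilon/4$. These elements $a$ generate $L^\times$, because the value group is dense. So every $a\neq0$ can be written as $b_0^p+a_1$ with $v(a_1)>v(a)+\epsilon/4$. Repeating this gives $a=\sum_i b_i^p$ with $pv(b_i)\geq v(a)$ and $b_i\to0$. Taking $b=\sum_i b_i$ we see that
\begin{equation}\label{semiperfect}
\text{for every $a\in L$ there is $b\in L$ with } v(a-b^p)\geq v(a)+e.
\end{equation}
If $-e<v(a)<0$, then $a\equiv b^p\equiv b$ modulo $H$, and $v(b)=v(a)/p$. After finitely many such steps the valuation exceeds $-\epsilon$. Thus $\wp(L)$ contains all $a$ with $v(a)>-e$. In characteristic $p$ we have shown that $L$ is perfect and that $\wp$ is onto, so (a) fails.

Now let $L$ have characteristic zero and contain $\mu_p$. Choose $\pi\in\bQ_p(\mu_p)$ with $\pi^{p-1}=-p$. We show that every $u\in L^\times$ is a $p$-th power, so that (b) fails by Kummer theory. By (\ref{semiperfect}) we may assume that $u=1+a$ with $v(a)\geq e$. Dividing by $(1+b)^p$, with $b$ as in (\ref{semiperfect}), we may assume that $v(u-1)>e$. Then $u=1+\pi^pa'$ with $v(a')>-v(\pi)\geq -e$. Hence $a'=\wp(w)$ for some $w$, and $pv(w)>-v(\pi)$. In the identity
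$$
(1+\pi w)^p=1+\pi^p\wp(w)+\sum_{1<i<p}\binom pi(\pi w)^i
$$
each term of the last sum has valuation at least $e+2v(\pi w)>v(\pi^p)$. So we may assume that $a'\in\Loo$. The equation $\pi^{-p}((1+\pi X)^p-1)=a'$ then reduces to $X^p-X=0$, and Hensel's lemma solves it.

For the last assertion, an imperfect field is itself obstructed. A perfect field with an extension of degree divisible by $p$ has a finite Galois extension $M$ of degree divisible by $p$, and in characteristic zero we may take $\mu_p\subset M$. The fixed field of an automorphism of order $p$ of $M$ satisfies (a) or (b).
\end{proof}

\begin{lem}\label{monomial}
Let $L$ be obstructed, $z\in L$ and $j\geq0$. If $zx^{p^j}\in\wp(L)$ for all $x\in\Loo$, then $z\in\Lo$.
\end{lem}

\begin{proof}
For $j=0$ this follows from the definition. Let $j>0$, put $q=p^{j-1}$, and suppose that $v(z)<0$. Replacing $z$ by $zx_0^{p^j}$ for a suitable $x_0\in\Loo$, we may assume that $-e<v(z)<0$ and $z=\wp(w)$. Then $v(w)<0$. For $u\in\Loo$ the group $H$ contains
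$$
\wp(wu^q)-zu^{pq}=w(u^{pq}-u^q),
$$
which is congruent to $w\,\wp(u)^q$ modulo $\Loo$. Since $\wp(u)$ runs through $\Loo$, induction on $j$ gives $w\in\Lo$, a contradiction.
\end{proof}

\subsection{Splitting groups}

Call a series $\Phi\in L[[x]]$ bounded if its coefficients are bounded, and let $v(\Phi)$ be the infimum of their valuations. This is a valuation on the ring of bounded series. Let $\cB$ be the additive group of bounded $\Phi\in xL[[x]]$ with $v(\Phi)\geq-e$. For $\Phi\in\cB$ and $x\in\Loo$ we have $v(\Phi(x))>-e$.

\begin{defn}[Splitting group]\label{splitting}
A \emph{splitting group} over $L$ is a subgroup $\cS$ of $\cB$ such that
\begin{itemize}
\item[(i)] $x\Lo[[x]]\subset\cS$,
\item[(ii)] $\wp(Z)\in\cS$ for every bounded $Z\in xL[[x]]$ with $pv(Z)\geq-e$,
\item[(iii)] if $cx^{p^i}+\sum_{j>i}a_jx^{p^j}$ lies in $\cS$, and $\sigma\geq0$ is such that $v(a_j)\geq-\sigma$ for all $j>i$, then $v(c)\geq-\sigma/p$.
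\end{itemize}
We write $\cS^+$ for the group $\cS+\{z'x: z'\in L,\ v(z')\geq-e\}$.
\end{defn}

We need two examples. The first consists of the equations which are solvable at every rational point, and the second of those which have an analytic solution.

\begin{prop}\label{examples}
\begin{itemize}
\item[(1)] If $L$ is obstructed, then
$$\cS_{pt}=\{\Phi\in\cB:\Phi(x)\in\wp(L)\text{ for all }x\in\Loo\}$$
is a splitting group.
\item[(2)] For any $L$,
$$\cS_{an}=\{\Phi\in\cB:\Phi=\wp(Z)\text{ for some bounded }Z\in xL[[x]]\}$$
is a splitting group.
\end{itemize}
\end{prop}

\begin{proof}
(1) By Lemma \ref{group}, $\cS_{pt}$ is a group satisfying (i), and (ii) is clear. In (iii) suppose that $v(c)<-\sigma/p$. Choose $x_0\in L$ with $\sigma/p<p^iv(x_0)<-v(c)$. For $u\in\Loo$ the terms $a_j(x_0u)^{p^j}$ with $j>i$ lie in $\Loo$. Hence $cx_0^{p^i}u^{p^i}\in H$ for all $u\in\Loo$. As $v(cx_0^{p^i})<0$, this contradicts Lemma \ref{monomial}.

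(2) Here $\cS_{an}$ is the set of all $\wp(Z)$ with $Z$ as in (ii). For two such series the right hand side of (\ref{cross}) lies in $x\Lo[[x]]$. For $Z$ as in (ii) and $b\in x\Lo[[x]]$, the polynomial $\wp(Z+X)-\wp(Z)-b$ has coefficients in $\Lo[[x]]$ and is congruent to $X^p-X$ modulo $x$. So it has a zero in $x\Lo[[x]]$. As in Lemma \ref{group}, it follows that $\cS_{an}$ is a group satisfying (i) and (ii).

Let $\Phi=\wp(Z)$ be as in (iii), and suppose that $v(c)<-\sigma/p$. The lowest term of $Z$ is $-cx^{p^i}$, so $v(Z)\leq v(c)<0$. Then
$$
v(\Phi)=pv(Z)\leq pv(c)<\min(v(c),-\sigma)\leq v(\Phi),
$$
which is absurd.
\end{proof}

\subsection{Free sequences}

Fix a splitting group $\cS$ over $L$. For a sequence $\alpha\in\{0,1\}^\bN$ and $n\geq0$ put
$$
f_n(x)=\sum_{j\geq0}\alpha_{n+j}\,x^{p^j}\in\bZ[[x]].
$$

\begin{defn}[Free]
The sequence $\alpha$ is \emph{free} if $zf_0\in\cS^+$, with $z\in L$, implies $z\in\Lo$.
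\end{defn}

\begin{prop}\label{free}
\begin{itemize}
\item[(1)] If $L$ is of countable type, then all but countably many sequences are free.
\item[(2)] If $L$ is a closed subfield of the completed algebraic closure $C$ of a non-archimedean local field, then every sequence which is not eventually periodic is free.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\alpha$ has infinitely many nonzero terms. Suppose that $zf_0+z'x\in\cS$ with $v(z)=-\sigma<0$. Then $\sigma\leq e$. Define
$$
c_0=z\alpha_0+z',\qquad c_{i+1}=c_i^p+z\alpha_{i+1},\qquad
\Psi_i=c_ix^{p^i}+z\sum_{j>i}\alpha_jx^{p^j}.
$$
We have $\Psi_0\in\cS$. If $\Psi_i\in\cS$, then $v(c_i)\geq-\sigma/p$ by (iii), and so $\Psi_{i+1}=\Psi_i+\wp(c_ix^{p^i})$ lies in $\cS$ by (ii). Hence $v(c_i)\geq-\sigma/p$ for all $i$.

In particular $v(c_i^p+z\alpha_{i+1})>v(z)$. It follows that $\alpha_{i+1}=1$ if and only if $v(c_i)=-\sigma/p$. Since $\sigma\leq e$, the class of $c_i$ modulo $\Lo$ determines that of $c_i^p$. Therefore the classes of $z$ and $c_i$ modulo $\Lo$ determine both $\alpha_{i+1}$ and the class of $c_{i+1}$.

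In case (1) the group $L/\Lo$ is countable, and the classes of $z$ and $c_0$ determine $(\alpha_j)_{j\geq1}$. So only countably many sequences fail to be free.

In case (2) choose a locally compact subfield $E$ of $C$ containing elements congruent to $z$ and to $c_0$ modulo $C^\circ$. By the recursion, each $c_i$ is congruent modulo $C^\circ$ to an element of $E$ of valuation at least $-\sigma/p$. So the $c_i$ fall into finitely many classes, and $\alpha$ is eventually periodic.
\end{proof}

\subsection{The iterates of Frobenius}

\begin{lem}\label{shift}
Let $n\geq0$ and $u\in L$ with $-e\leq p^nv(u)<0$. Then $uf_n-u^{p^n}f_0\in\cS^+$.
\end{lem}

\begin{proof}
Let $n\geq1$. Modulo $px\bZ[[x]]$ we have $f_n^p\equiv f_n(x^p)=f_{n-1}-\alpha_{n-1}x$. As $v(u^p)\geq-e$, conditions (ii) and (i) give
\begin{equation}\label{onestep}
uf_n\equiv u^pf_n^p\equiv u^pf_{n-1}-\alpha_{n-1}u^px \pmod{\cS}.
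\end{equation}
So $uf_n\equiv u^pf_{n-1}$ modulo $\cS^+$, and the lemma follows by induction on $n$.
\end{proof}

The next proposition expresses infinitely many inequalities, one for each power of $p$, by a single condition on $\cS^+$.

\begin{prop}\label{key}
Let $\alpha$ be free, and let $K$ be a closed, densely valued subfield of $L$. Let $h_0=1,h_1,h_2,\dots$ be elements of $\Ko$ tending to zero, and put $G=\sum_nh_nf_n\in x\Ko[[x]]$. For $a,c\in\Gamma$ with $0<c<e$ the following are equivalent.
\begin{itemize}
\item[(a)] $a\leq v(h_n)+c/p^n$ for all $n\geq0$.
\item[(b)] $a\leq c$, and for every $\omega\in K$ with $v(\omega)\geq-a$ there is $z\in L$ with $v(z)\geq-c$ and $\omega G-zf_0\in\cS^+$.
\end{itemize}
\end{prop}

\begin{proof}
For $\omega\in K$ consider the finite sum
$$
T(\omega)=\sum_{n\,:\,v(\omega h_n)<0}(\omega h_n)^{p^n}.
$$
If all its terms have valuation at least $-e$, then Lemma \ref{shift} and condition (i) give
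\begin{equation}\label{T}
\omega G-T(\omega)f_0\in\cS^+.
\end{equation}

Assume (a). The case $n=0$ gives $a\leq c$. If $v(\omega)\geq-a$, all terms of $T(\omega)$ have valuation at least $-c$. So (b) holds with $z=T(\omega)$.

Assume that (a) fails. For real $s\geq0$ put $\psi(s)=\max_np^n(s-v(h_n))$. On each bounded interval, $\psi$ is the maximum of finitely many affine functions with distinct slopes. We have $\psi(0)=0$, $a>0$ and $\psi(a)>c$. Since $\Gamma$ is dense, there is $s\in\Gamma$ with $0<s<a$ and $c<\psi(s)<e$ at which the maximum is attained by only one $n$. Take $\omega\in K$ with $v(\omega)=-s$. Then (\ref{T}) holds and $v(T(\omega))=-\psi(s)<-c$. If $z$ were as in (b), we would have $(T(\omega)-z)f_0\in\cS^+$ and $v(T(\omega)-z)<0$. This is impossible, since $\alpha$ is free.
\end{proof}

\section{Separated analytic structures and their definable sets}\label{def}

\subsection{Definitions and the main theorem}

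Let $K$ be complete and densely valued. To construct definable sets we use only two kinds of separated power series. By its definition in \cite{LR1}, the ring $S_{m,n}(K)^\circ$ contains
\begin{itemize}
\item[($*$)] all series in $\bZ[\xi][[\rho]]$, and
\item[($**$)] all series $\sum_ih_i(\xi)r_i(\rho)$, where $r_i\in\bZ[[\rho]]$ and the $h_i\in\Ko[\xi]$ tend to zero in the Gauss norm.
\end{itemize}

A function $\psi$ from a definable set $Y$ to $\bR$ is called \emph{definable} if the set $\{(y,a)\in Y\times\Gamma: a\leq\psi(y)\}$ is definable. Because $\Gamma$ is dense, integer linear combinations of definable functions are definable, and so are finite-valued suprema over definable families. Equations and inequalities between definable functions define definable sets.

\begin{thm}\label{main}
Let $K$ be a complete, densely valued field of countable type and of residue characteristic $p$, considered as an $\Lsep$-structure.
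\begin{itemize}
\item[(1)] Suppose that no finite extension of $K$ has degree divisible by $p$. Then the theory of $K$ eliminates valued field quantifiers relative to $RV$ with its algebraic structure. Every definable subset of $RV^r$ is definable in the valued field $K$.
\item[(2)] Suppose that some finite extension of $K$ has degree divisible by $p$. Then $K$ interprets $(\bN,+,\cdot)$, and the following sets are all definable:
\begin{itemize}
\item[(a)] every subset of $\bN^r$, under this interpretation,
\item[(b)] every bounded subset of $\Gamma^r$,
\item[(c)] every subset of $\widetilde K^r$ which is a union of quantifier-free types over $\bF_p$,
\item[(d)] if $K$ has characteristic $p$, every countable subset and every closed subset of $K^r$.
\end{itemize}
Series with integer coefficients suffice for the interpretation and for {\rm(a)}, {\rm(b)}, {\rm(c)}.
\end{itemize}
\end{thm}

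Part (2) is proved in the next two subsections, and part (1) in the appendix.

\subsection{Arithmetic in the value group}

For $b,c\in\Gamma$ with $b>0$ and $0<c<e$ put
$$
\phi(b,c)=\min_{n\geq0}\Big(nb+\frac c{p^n}\Big).
$$
Let $U$ be the set of pairs $u=(b,c)$ at which the minimum is attained by only one $n$, and call this index $n(u)$.

\begin{lem}\label{arith}
Suppose that $\phi$ is definable in some expansion of the valued field $K$.
\begin{itemize}
\item[(i)] The set $U$ is definable, and $n:U\to\bN$ is an interpretation of $(\bN,+,\cdot)$.
\item[(ii)] If moreover $\Gamma$ is countable and every subset of $\bN$ is definable under this interpretation, then every bounded subset of $\Gamma^r$ is definable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\beta_0(c)=\infty$ and $\beta_n(c)=(p-1)c/p^n$ for $n\geq1$. Comparing consecutive terms shows that $n$ is the only minimizing index exactly when $\beta_{n+1}(c)<b<\beta_n(c)$. So $n:U\to\bN$ is onto. Also, $(b,c)$ lies in $U$ if and only if
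$$
\phi(b+d,c)+\phi(b-d,c)=2\phi(b,c)
$$
for all small $d>0$ in $\Gamma$. Thus $U$ is definable.

For $u=(b,c)\in U$ let $\delta_u(d)=\phi(b+d,c)-\phi(b,c)$. For all small $d\geq0$ this is the element $n(u)d$ of $\Gamma$. Hence the relations $n(u)=n(u')$, $n(u)+n(u')=n(u'')$ and $n(u)n(u')=n(u'')$ say that, respectively,
$$
\delta_u(d)=\delta_{u'}(d),\qquad \delta_u(d)+\delta_{u'}(d)=\delta_{u''}(d),\qquad \delta_u(\delta_{u'}(d))=\delta_{u''}(d)
$$
for all small $d>0$. They are therefore definable.

(ii) By pairing, every subset of $\bN^r$ is definable. For $N\geq1$, the number $\beta_N(c)$ is the supremum of the $b$ with $n(b,c)=N$. So it is a definable function of $(N,c)$.

We claim that the relation $mc<m'c'$, between integers $m,m'\geq1$ and elements $c,c'$ of $\Gamma\cap(0,e)$, is definable. Choose $u,u'\in U$ with $n(u)=m$ and $n(u')=m'$. Consider the condition that there exist $d,d'\in\Gamma$ with
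$$
\beta_N(c)<d<2\beta_N(c),\qquad 0<d'<\beta_N(c'),\qquad \delta_u(d)<\delta_{u'}(d').
$$
For large $N$ the last inequality reads $md<m'd'$. By density the condition is then equivalent to $m\beta_N(c)<m'\beta_N(c')$. So $mc<m'c'$ if and only if the condition holds for all large $N$. This proves the claim.

Fix $c_0\in\Gamma\cap(0,e)$. A bounded subset of $\Gamma^r$ is a finite union of translates of subsets of $(0,c_0)^r$. So it is enough to treat a set $X=\{\gamma_i:i\in\bN\}\subset(0,c_0)^r$. For $l=1,\dots,r$ the set
$$
R_l=\{(i,m,m')\in\bN^3: m\gamma_{i,l}<m'c_0\}
$$
is definable. A tuple $\gamma\in(\Gamma\cap(0,c_0))^r$ lies in $X$ if and only if there is $i$ such that, for all $l$ and all $m,m'\geq1$, we have $m\gamma_l<m'c_0$ exactly when $(i,m,m')\in R_l$.
\end{proof}

\subsection{The case of an extension of degree divisible by $p$}

\begin{prop}\label{minimum}
Let $K$ be as in Theorem \ref{main}(2). Let $h_0=1,h_1,h_2,\dots$ be a sequence of one of the following two kinds:
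\begin{itemize}
\item[($*$)] $h_n=q_n(\xi)y^n$, where $q_n\in\bZ[\xi]$ and $y$ is one variable ranging over $\Koo$;
\item[($**$)] $h_n\in\Ko[\xi]$, and $h_n\to0$ in the Gauss norm.
\end{itemize}
Then $\min_n\big(v(h_n)+c/p^n\big)$ is a definable function of $\xi$, $y$ and $c\in\Gamma\cap(0,e)$. In the first case only series with integer coefficients are needed.
\end{prop}

\begin{proof}
By Lemma \ref{obstructed} there is an obstructed extension $L$ of $K$ of finite degree $d$. It is again of countable type. Take $\cS=\cS_{pt}$ over $L$, and a free sequence $\alpha$, using Propositions \ref{examples} and \ref{free}. It is enough to show that condition (b) of Proposition \ref{key} is first order in $\xi,y,a,c$.

Once a basis is chosen, $L$ is a definable field in $K$, and its valuation is definable by means of the norm. In (b) we have $a\leq c<e$, so $\omega G-zf_0$ lies in $\cB$. Its membership in $\cS^+$ is then expressed by
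\begin{equation}\label{formula}
\exists z'\in L\ \big[\,v(z')\geq-e\ \wedge\ \forall x\in\Loo\ \exists w\in L\ \big(w^p-w=\omega G(x)-zf_0(x)-z'x\big)\big].
\end{equation}

It remains to define $G(x)$ and $f_0(x)$ for $x\in\Loo$. The characteristic polynomial $X^d+b_1X^{d-1}+\dots+b_d$ of $x$ over $K$ has $b\in(\Koo)^d$. Regarding the $b_i$ as variables, the remainder of $X^k$ on division by this polynomial has coefficients in the ideal $(b)^{\lfloor k/d\rfloor}$ of $\bZ[b]$. Hence there are series $r_{n,i}\in\bZ[[b]]$, independent of $x$, with $f_n(x)=\sum_{i<d}r_{n,i}(b)x^i$. Then
$$
G(x)=\sum_{i<d}\Big(\sum_nh_n\,r_{n,i}(b)\Big)x^i.
$$
The inner sums are separated power series of the kind ($*$) or ($**$), respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Proposition \ref{minimum} with $h_n=y^n$ shows that $\phi$ is definable. So $K$ interprets $(\bN,+,\cdot)$ by Lemma \ref{arith}(i).

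Let $q_0=1,q_1,\dots$ be any polynomials in $\bZ[\xi]$, and take $h_n=q_n(\xi)y^n$. If $u=(b,c)\in U$ and $v(y)=b$, then $\min_n(v(h_n)+c/p^n)$ equals $\phi(u)$ if and only if $q_{n(u)}(\xi)$ is a unit. Hence the set
\begin{equation}\label{universal}
\{(n,\eta)\in\bN\times\widetilde K^r: q_n(\eta)=0\}
\end{equation}
is definable. Taking each $q_n$ to be $0$ or $1$ gives (a). Since $K$ is of countable type, $\Gamma$ is countable, and Lemma \ref{arith}(ii) gives (b).

For (c), let $(q_n)$ enumerate $\bZ[\xi]$. The quantifier-free type of $\eta$ over $\bF_p$ is given by the fiber of (\ref{universal}) over $\eta$. There are countably many such types, as $\bF_p[\xi]$ has countably many ideals. Thus any set of types is listed by a subset of $\bN^2$, and (c) follows from (a).

For (d) we have $e=\infty$. Let $X=\{d_i:i\in\bN\}\subset(\Ko)^r$, and fix a nonzero $t\in\Koo$. List the products
$$
\prod_{i<N}(\xi_{l_i}-d_{i,l_i}),\qquad N\geq0,\quad l_0,\dots,l_{N-1}\in\{1,\dots,r\},
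$$
in order of increasing $N$, as $P_0=1,P_1,\dots$. Put $h_n=t^nP_n$. If $\xi\in X$, then $h_n(\xi)=0$ for all large $n$, so
$$
\mu(\xi,c)=\min_n\big(v(h_n(\xi))+c/p^n\big)
$$
is an affine function of $c$ for large $c$. If $\xi\notin X$, then $h_n(\xi)\neq0$ for infinitely many $n$. In that case $\mu(\xi,c)\to\infty$ and $\mu(\xi,c)/c\to0$ as $c\to\infty$, so $\mu(\xi,\cdot)$ is not eventually affine. Now $\mu$ is definable by Proposition \ref{minimum}, and it is concave in $c$. Hence being eventually affine is expressed by the identity $\mu(\xi,c)+\mu(\xi,c+2c')=2\mu(\xi,c+c')$ for all large $c$ and all $c'>0$. So $X$ is definable.

Finally, $K^r$ is a finite union of definable pieces, each of which embeds in $(\Ko)^r$ by inverting some coordinates. So all countable subsets of $K^r$ are definable. Every closed subset is the closure of a countable one.
\end{proof}

\begin{cor}\label{one}
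Let $K$ be an obstructed, densely valued, closed subfield of the completed algebraic closure of a non-archimedean local field. Then the valued field $K$ with the single function $g$ of {\rm(\ref{theseries})} interprets $(\bN,+,\cdot)$, and its theory is undecidable. This applies to the completions of $\bQ_p(\mu_{p^\infty})$, $\bQ_p(p^{1/p^\infty})$, $\bQ_p^{ab}$ and $\bF_p((t))^{1/p^\infty}$.
\end{cor}

\begin{proof}
In the proof of Proposition \ref{minimum} take $L=K$ and $h_n=y^n$. By Proposition \ref{free}(2) we may take for $\alpha$ the characteristic function of the squares. Then $G(x)=g(x,y)$ and $f_0(x)=g(x,0)$. So (\ref{formula}) involves only $g$, and Lemma \ref{arith}(i) gives an interpretation without parameters. The completion of $\bQ_p^{ab}$ is obstructed by Lemma \ref{obstructed}(b). The other three fields have residue field $\bF_p$, so $1\notin\wp(K)$.
\end{proof}

\subsection{The strictly convergent case}

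For comparison we record what the results of \cite{CL2} give on the leading term sorts.

\begin{prop}\label{strict}
Let $K$ be a complete, rank one valued field of characteristic zero and residue characteristic $p$.
\begin{itemize}
\item[(i)] Every $\cL_K$-definable subset of $RV_N^r$ is definable in the valued field $K$.
\item[(ii)] If $K'$ is complete of rank one and $K\prec K'$ as valued fields, then $K\prec K'$ as $\cL_K$-structures.
\end{itemize}
\end{prop}

\begin{proof}
By \cite[\S3.4]{CL2}, the strictly convergent series extend to a separated Weierstrass system $\cA^H$, and $K$ and $K'$ have analytic $\cA^H$-structure. We use \cite[Theorem 6.3.7]{CL1} in the form given in \cite[\S3]{Ri}. It says that henselian fields of characteristic zero with separated analytic structure eliminate valued field quantifiers, when the sorts $RV_N$ carry their algebraic structure together with the maps
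$$
E_N:(rv_N(\xi),rv_N(\rho))\mapsto rv_N(E(\xi,\rho))
$$
induced by the units $E$ of the system. Both assertions follow once each $E_N$ is defined by a valued field formula over $K$ which does not depend on the field.

By \cite[\S3.2]{CL2} we can write $E=Q(\xi,\rho,h_\Sigma(\xi,\rho))$, where $Q$ is strictly convergent and $h_\Sigma$ is the unique solution of a henselian system $\Sigma$ of polynomial equations. The function $h_\Sigma$ is definable in the valued field. Choose a polynomial $Q_0$ such that $Q-Q_0$ has coefficients in $pN\Ko$. The values of $E$ are units, so replacing $Q$ by $Q_0$ does not change $rv_N(E)$.
\end{proof}

We obtain a complete answer for the closed subfields of $\bC_p$.

\begin{cor}
For a closed subfield $K$ of $\bC_p$ the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is discretely valued, or has no finite extension of degree divisible by $p$.
\item[(ii)] Every $\Lsep$-definable subset of $\Gamma^r$, for every $r$, is definable in the valued field $K$.
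\item[(iii)] Only countably many subsets of $\Gamma$ are $\Lsep$-definable.
\end{itemize}
\end{cor}

\begin{proof}
If $K$ has a uniformizer $\pi$, a separated series in $(\xi,\rho)$ is a strictly convergent series in $(\xi,\rho/\pi)$. So (i) implies (ii) by Proposition \ref{strict} and Theorem \ref{main}(1). By relative quantifier elimination for henselian fields of characteristic zero \cite{Ku1}, a subset of $\Gamma$ definable in the valued field is definable with parameters from the sorts $RV_N$. These are countable, so (ii) implies (iii). Theorem \ref{main}(2)(b) shows that (iii) implies (i).
\end{proof}

\section{Two counterexamples}\label{Cex}

In this section $\alpha$ is the characteristic function of the squares. Thus $g(x,y)=\sum_ny^nf_n(x)$ is the series (\ref{theseries}), and $f_0(x)=\sum_kx^{p^{k^2}}$.

Kuhlmann \cite{Ku2} proved that an extension of tame valued fields is elementary if the extensions of the value groups and of the residue fields are elementary. This fails in the presence of $f_0$.

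\begin{thmm}\label{AKE}
Let $K\subset\bC_p$ be the completion of the fixed field of a lift of Frobenius in the absolute Galois group of $\bQ_p$, and let $K'$ be a maximal immediate extension of $K$. Then $K$ and $K'$ are tame, and $K\prec K'$ in the language $\cL_K$. But the valued fields $K$ and $K'$, equipped with the function $f_0$ on their maximal ideals, are not elementarily equivalent.
\end{thmm}

\begin{proof}
All finite extensions of $K$ are unramified. So $K$ is tame, with residue field $\bF_p$ and divisible value group, and $K'$ is tame as well. By \cite{Ku2} and Proposition \ref{strict}(ii) we have $K\prec K'$ in $\cL_K$.

Both fields are obstructed. Over each of them take $\cS=\cS_{pt}$, and consider the sentence saying that $zf_0\in\cS^+$ for some $z$ with $-e<v(z)<0$. By Proposition \ref{free}(2) it is false in $K$. We show that it is true in $K'$.

We have $\bC_p^\circ/p=(\Ko/p)\otimes_{\bF_p}\overline{\bF}_p$, so the Frobenius of $\Ko/p$ is onto. Fix $z_0\in K$ with $-e<v(z_0)<0$. Since $\Gamma$ is divisible, we can find $z_j\in K$ with $z_{j+1}^p\equiv z_j$ modulo $\Ko$. Then $v(z_j)=v(z_0)/p^j$. By (\ref{onestep}), $z_jf_j\equiv\alpha_jz_jx+z_{j+1}f_{j+1}$ modulo $\cS$. Hence, over $K'$,
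$$
z_0f_0\equiv s_mx+z_mf_m \pmod{\cS},\qquad\text{where } s_m=\sum_{j<m}\alpha_jz_j.
$$
The balls $\{z':v(z'-s_m)\geq v(z_m)\}$ are nested, and $K'$ is spherically complete. Let $z'\in K'$ lie in all of them. For each $x$ in the maximal ideal of $K'$, the element $(s_m-z')x+z_mf_m(x)$ has positive valuation when $m$ is large. By Lemma \ref{group}, $z_0f_0(x)-z'x$ lies in $\wp(K')$. Thus $z_0f_0\in\cS^+$.
\end{proof}

We turn to an algebraically closed field. Let $C$ be the completed algebraic closure of a non-archimedean local field, for example $C=\bC_p$. For parameters $\lambda=(\omega,y,z,z')\in C^4$ with $v(y)>0$ and $v(\omega),v(z),v(z')\geq-e$, consider the analytic curve
$$
X_\lambda=\{(x,w): v(x)>0,\ \ w^p-w=\omega g(x,y)-zg(x,0)-z'x\}.
$$
This family is defined by a quantifier-free $\Lsep$-formula. Let $P\subset C^4$ be the set of those $\lambda$ for which $X_\lambda$, as a rigid or Berkovich space, has $p$ connected components.

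\begin{thmm}\label{components}
The valued field $C$ with a predicate for $P$ interprets $(\bN,+,\cdot)$. In particular, $P$ is not definable in any $C$-minimal or NIP expansion of the valued field $C$.
\end{thmm}

\begin{proof}
Write $\Phi\in\cB$ for the right hand side of the equation of $X_\lambda$. We claim that $\lambda\in P$ if and only if $\Phi\in\cS_{an}$.

The curve $X_\lambda$ is finite and flat of degree $p$ over the open unit disc. If it has $p$ components, each of them is the graph of an analytic function. The component through $(0,0)$ gives $Z\in xC[[x]]$ with $\wp(Z)=\Phi$, and $Z$ is bounded because $\Phi$ is. Conversely, let $\Phi=\wp(Z)\in\cS_{an}$. The polynomial $\wp(Z+X)-\wp(Z)$ has coefficients in $C^\circ[[x]]$ and is congruent to $X^p-X$ modulo $x$. By Hensel's lemma it has $p$ zeros in $C^\circ[[x]]$, whose differences are units. So $X_\lambda$ is the disjoint union of $p$ discs. This proves the claim.

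Now apply Proposition \ref{key} with $K=L=C$, $\cS=\cS_{an}$ and $h_n=y^n$. The sequence $\alpha$ is free by Proposition \ref{free}(2). By the claim, condition (b) is first order in the valued field with the predicate $P$. So $\phi$ is definable, and Lemma \ref{arith}(i) applies. A structure which interprets arithmetic has the independence property, and hence is not $C$-minimal.
\end{proof}

\appendix

\section{Fields with no extension of degree divisible by $p$}

We prove Theorem \ref{main}(1) by the usual reduction to one variable. Three results from \cite{CL1} are used, with the amendments in the appendix of \cite{CL2}.
\begin{itemize}
\item A separated analytic structure on a field $F$ extends uniquely to $F_{alg}$ (Theorem 4.5.11).
\item Algebraically closed, nontrivially valued fields with separated analytic structure eliminate quantifiers (Theorem 4.5.15).
\item For each term $\tau(x)$ in one variable there is a finite cover of $F_{alg}^\circ$ by annuli on which, apart from finitely many points, $\tau$ is a rational function times a strong unit (Theorem 5.5.3). A strong unit $E$ has constant valuation, and $rv(E)$ takes finitely many values.
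\end{itemize}

\begin{lemm}\label{onevar}
Let $F$ be a nontrivially valued field with separated analytic structure, and let $\tau(x)$ be a term in one variable with parameters from $F$. Then $rv(\tau(x))=rv(u)$ is equivalent, in all fields with analytic structure extending $F$, to one quantifier-free valued field formula in $x,u$ over $F$.
\end{lemm}

\begin{proof}
By the first two results above it is enough to find a formula which is correct in $F_{alg}$. Using $1/x$ where necessary, we may restrict $x$ to $F_{alg}^\circ$. Apply the third result over $F_{alg}$, and let $E$ be one of the strong units obtained. For $c\in F_{alg}^\times$, the same result applied to $E-c$ shows that $\{x: v(E(x)-c)>v(c)\}$ is semi-algebraic. Since $rv(E)$ takes finitely many values, the set $\{(x,u):rv(\tau(x))=rv(u)\}$ is semi-algebraic over $F_{alg}$. By uniqueness of the analytic structure it is invariant under $\mathrm{Aut}(F_{alg}/F)$. So it is definable over $F$.
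\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The field $K$ is an algebraically maximal Kaplansky field. Its theory as a valued field therefore eliminates valued field quantifiers relative to $RV$, see \cite{Ku1} and \cite{HH}.

Let $M$ and $M'$ be sufficiently saturated models of the $\Lsep$-theory of $K$. Consider the pairs $(\iota,\kappa)$, where $\iota:F\to F'$ is an $\Lsep$-isomorphism between small subfields closed under terms, and $\kappa$ is a small partial elementary map between the algebraic structures $RV(M)$ and $RV(M')$ which extends the map induced by $\iota$. It suffices to show that these pairs form a back-and-forth system. By saturation, $\kappa$ can be extended to any further element of $RV(M)$.

Let $x\in M$. By the algebraic elimination theorem, $(\iota,\kappa)$ is elementary for the valued fields. So it extends to a map $\theta$, elementary for the valued fields, with $x$ in its domain. Extend $\theta$ to the definable closure of its domain in $RV(M)$, and put $x'=\theta(x)$. Lemma \ref{onevar} shows that, for every term $\tau$ over $F$, the map $\theta$ sends $rv(\tau(x))$ to $rv(\tau^\iota(x'))$. In particular $\tau(x)=0$ if and only if $\tau^\iota(x')=0$. Hence $\tau(x)\mapsto\tau^\iota(x')$ is an $\Lsep$-isomorphism. Together with the restriction of $\theta$ to $RV(M)$, it is the required extension of $(\iota,\kappa)$.

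This proves the elimination of valued field quantifiers. In a formula without such quantifiers which defines a subset of $RV^r$, the analytic functions are applied only to parameters. The second assertion follows.
\end{proof}

\end{document}
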